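# A short proof that collective graph exploration is fixed-parameter tractable by vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Sa'ar and Zehavi proved that covering the edges of a graph by $k$ rooted closed walks of length at most $B$ is fixed-parameter tractable in the vertex cover number. We prove this in three short lemmas, using only Euler's theorem and Lenstra's algorithm. The proof also lowers the dependence on the parameter from triple to double exponential. A separate final section replaces Lenstra's algorithm by an elementary argument and obtains single-exponential time.

## 1. Introduction

An instance of **Collective Graph Exploration** (CGE) consists of a connected simple graph $G$ with $n$ vertices and $m\ge1$ edges, a root $r$, and integers $k\ge 1$ and $B\ge 0$ written in binary. A *tour* is a closed walk from $r$ of length at most $B$. The question is whether $k$ tours, one per robot, can together traverse every edge. We write $\mathrm{vc}$ for the vertex cover number of $G$.

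**Previous work.** CGE is NP-hard even on trees [2]. Gupta, Sa'ar and Zehavi [1] showed that it is W[1]-hard in $k$ on trees of treedepth 3. Their main theorem is that CGE is fixed-parameter tractable in $\mathrm{vc}$ alone, with running time
$$2^{2^{2^{O(\mathrm{vc})}}}\log^{O(1)}(n+k+B)+O(\mathrm{vc}\cdot n+m).$$
We know of no other proof of this theorem and no better bound.

**Results.** Our main contribution is a short proof of their theorem, in the following stronger form.

> **Theorem 1.** CGE can be decided in time
> $$2^{2^{O(\mathrm{vc}^2)}}\log^{O(1)}(n+k+B)+O(\mathrm{vc}\cdot n+m).$$
> With polynomial overhead, one can also construct the tours and find the least feasible $B$.

The proof occupies Sections 2 and 3. Apart from Euler's theorem on closed trails, it uses one outside result, which [1] also uses.

> **Lenstra's theorem** [3, 4, 5]. Given a system of linear inequalities with integer coefficients, $t$ variables and encoding length $\lambda$, one can find an integer solution, or report that there is none, in time $t^{O(t)}\lambda^{O(1)}$.

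Section 4 is not needed for Theorem 1. It shows that Lenstra's theorem can be dropped as well, and gives a further new bound.

> **Theorem 2.** CGE can be solved in time $2^{O(\mathrm{vc}^6)}(n+\log(k+B))^{O(1)}$.

**What makes the proof simpler.** The proof in [1] splits each tour into a skeleton and a family of cycles. The skeleton lies in an auxiliary graph of exponential size, and is built by deleting twins and then repairing parities along paths. An integer program counts vertex types, robot types and cycle types. The last two carry allocation functions, which record the vertex type served by each visit outside the cover.

We instead forget which vertex outside the cover a robot passes through, and even which twin class it belongs to. This has two effects.

- The robots interact with those vertices only through $O(\mathrm{vc}^2)$ counters (Lemma 1). No allocation functions are needed.
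- All passages between the same two cover vertices become copies of one edge. A tour can then be decomposed by reducing its edge multiplicities modulo 2 (Lemma 2). No parity repair, cycle decomposition or cycle types are needed.

We keep three ideas from [1]: viewing tours as Eulerian multigraphs, counting vertices by neighbourhood, and pooling the budget that robots of one type have left for pieces of length 4. We use none of its lemmas.

## 2. Tours in a small multigraph

Let $S$ consist of $r$ and the endpoints of a maximal matching. Then $S$ is a vertex cover of size $s\le 2\,\mathrm{vc}+1$, and $I=V(G)\setminus S$ is independent. Define a multigraph $H$ on $S$ with two kinds of edges:

- one *short* edge $ab$, of length 1, for each edge $ab$ of $G[S]$;
- one *long* edge $ab$, of length 2, for each unordered pair $a,b\in S$ with a common neighbour in $I$. We allow $a=b$, which gives a loop.

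Thus $H$ has at most $\binom s2+\binom{s+1}2=s^2$ edges. A tour in $H$ is again a closed walk from $r$ of total length at most $B$.

Since $r\in S$ and $I$ is independent, a tour in $G$ splits into edges of $G[S]$ and *passages* $a,v,b$ with $v\in I$ and $a,b\in S$. Replacing each passage by the long edge $ab$ gives a tour in $H$ of the same length. Conversely, a tour in $H$ becomes a tour in $G$ if we route each traversal of a long edge through a common neighbour in $I$ of its ends. This neighbour may be chosen separately for each traversal.

For a set $F$ of long edges, let $V(F)$ be the set of their endpoints.

**Lemma 1.** *The instance is a yes-instance if and only if there are $k$ tours in $H$, and for each $v\in I$ a set $F_v$ of long edges with $V(F_v)=N(v)$, such that the tours together traverse*

- *every short edge at least once, and*
- *every long edge $e$ at least $|\{v\in I: e\in F_v\}|$ times.*

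*Proof.* Given $k$ tours that cover $G$, turn them into tours in $H$. These traverse every short edge. Let $F_v$ be the set of long edges $ab$ for which a passage $a,v,b$ occurs. Every edge at $v$ lies in some passage, so $V(F_v)=N(v)$. Different vertices $v$ with $e\in F_v$ give different traversals of $e$.

Conversely, for each pair $(v,e)$ with $e\in F_v$, reserve a separate traversal of $e$ and route it through $v$. This is possible because both ends of $e$ lie in $N(v)$. Route the remaining traversals of long edges arbitrarily. The resulting tours cover $G[S]$, and they cover every edge at $v\in I$ because $V(F_v)=N(v)$. ∎

The *profile* of a closed walk from $r$ in $H$ is the vector $p\in\mathbb Z_{\ge0}^{E(H)}$ that counts the traversals of each edge. The length of the walk is
$$\ell(p)=\sum_{e\text{ short}}p_e+2\sum_{e\text{ long}}p_e .$$
Given any $p\in\mathbb Z_{\ge0}^{E(H)}$, form the multigraph on $S$ with $p_e$ copies of each edge $e$. By Euler's theorem, $p$ is a profile exactly when all degrees in this multigraph are even (a loop counts twice) and all its edges lie in the component of $r$. Hence:

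> $(\ast)$ Whether $p$ is a profile depends only on which entries are zero and which are odd.

A *core* is a profile $c\in\{0,1,2\}^{E(H)}$ with $\ell(c)\le B$. Put
$$L(c)=\{e\text{ long}: c_e>0\},\qquad q_c=\Big\lfloor \frac{B-\ell(c)}4\Big\rfloor .$$
A *detour* on $e\in L(c)$ adds 2 to coordinate $e$. A vector is *standard* if it is obtained from some core $c$ by at most $q_c$ detours in total.

**Lemma 2.**

*(a) Every standard vector is the profile of a tour in $H$.*

*(b) If $p$ is the profile of a tour in $H$, then some standard vector has the same support as $p$ and agrees with $p$ on all long edges.*

*Proof.* (a) The vector is a profile by $(\ast)$. Its length is at most $\ell(c)+4q_c\le B$.

(b) Let $c_e$ be $0$, $1$ or $2$ according as $p_e$ is zero, odd, or positive and even. Then $c\le p$, and $c$ is a core by $(\ast)$. Make $(p_e-c_e)/2$ detours on each $e\in L(c)$. The result has the same support as $p$, agrees with $p$ on long edges, and has length at most $\ell(p)\le B$. Each detour adds 4 to the length, so there are at most $q_c$ of them. ∎

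## 3. The integer program

For $X\subseteq S$, let $n_X$ be the number of $v\in I$ with $N(v)=X$. We use the following nonnegative integer variables:

- $x_c$, for each core $c$: the number of robots with core $c$;
- $y_{c,e}$, for each core $c$ and $e\in L(c)$: the total number of detours these robots make on $e$;
- $z_F$, for each set $F$ of long edges: the number of $v\in I$ with $F_v=F$.

The constraints are:

$$\sum_c x_c=k, \tag{1}$$

$$\sum_{e\in L(c)}y_{c,e}\le q_c\,x_c\qquad\text{for each core }c, \tag{2}$$

$$\sum_{F:\,V(F)=X}z_F=n_X\qquad\text{for each }X\subseteq S, \tag{3}$$

$$\sum_c c_e\,x_c\ge1\qquad\text{for each short edge }e, \tag{4}$$

$$\sum_c c_e\,x_c+2\sum_{c:\,e\in L(c)}y_{c,e}\ \ge\ \sum_{F\ni e}z_F\qquad\text{for each long edge }e. \tag{5}$$

**Lemma 3.** *The instance is a yes-instance if and only if (1)–(5) has a solution.*

*Proof.* For a yes-instance, take tours and sets $F_v$ as in Lemma 1. By Lemma 2 we may assume that the tours have standard profiles. Give the variables their stated meanings. Then (1)–(3) hold by definition. The left sides of (4) and (5) count the traversals of $e$, so these are the two conditions of Lemma 1.

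Conversely, take a solution. By (1), we can give each of the $k$ robots a core, using $c$ exactly $x_c$ times. By (2), we can distribute the detours counted by the $y_{c,e}$ among the robots with core $c$, at most $q_c$ to each. By Lemma 2(a), each robot now has a tour in $H$. By (3), we can give each $v\in I$ a set $F_v$ with $V(F_v)=N(v)$, using $F$ exactly $z_F$ times. Again, (4) and (5) are the two conditions of Lemma 1. ∎

**Proof of Theorem 1.** Compute $S$, $G[S]$ and the numbers $n_X$ in time $O(sn+m+2^s)$. These determine $H$. List the cores by testing each of the at most $3^{s^2}$ vectors in $\{0,1,2\}^{E(H)}$ for Euler's condition and for length.

The program has at most $(s^2+1)3^{s^2}+2^{s^2}$ variables and encoding length $2^{O(s^2)}\log(n+k+B)$. Lemma 3 and Lenstra's theorem give the stated running time.

To construct tours, first replace $k$ by $\min(k,m)$ and $B$ by $\min(B,2m)$. This does not change the answer: one tour per edge suffices, so further robots may stay at $r$, and a single closed walk of length $2m$ covers $G$. The proofs of Lemmas 3 and 1 now turn a solution of the program into tours in polynomial time. Binary search over $0\le B\le 2m$ finds the least feasible budget. ∎

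This completes the proof of the main theorem of [1].

## 4. Supplement: single-exponential time without Lenstra's theorem

We keep Lemmas 1 and 2 and replace Section 3 by dynamic programming. Two known ideas are used, and we prove what we need of both. Lemma 4 is a version of the halving algorithm of Jansen, Kahler, Pirotton and Tutas [6], which builds on Jansen and Rohwedder [7]. Lemma 5 uses the change-of-base trick of Chen, Li and Sam [8].

### 4.1. Membership in a sumset

For $A\subseteq\mathbb Z^d$, let $\mu*A$ be the set of sums of $\mu$ elements of $A$, with repetition allowed, so that $0*A=\{0\}$. Let $Q\cdot A=\{Q\alpha:\alpha\in A\}$. All norms are maximum norms. The *sumset problem* asks whether
$$g\in\sum_i\mu_i*A_i .$$
Here there are at most $t$ sets $A_i$, each of size at most $t$, and $\mu_i,\|g\|\le U$. We assume $t\ge\max(d,2)$ and $U\ge2$.

Let $Q\ge2$ be an integer and let $|A|\le t$. Any list of at least $tQ$ elements of $A$ contains $Q$ equal ones. Therefore $\mu*A=(\mu-Q)*A+Q\cdot A$ whenever $\mu\ge tQ$. Repeating this step gives, for every $\mu$,
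$$\mu*A=\mu'*A+\mu''*(Q\cdot A)\qquad\text{with }\mu'<tQ\text{ and }\mu''\le\mu/Q .$$
Now recurse on the last term. If $Q^J>U$, this computes numbers $\mu_{ij}<tQ$ such that
$$\sum_i\mu_i*A_i=\sum_{j=0}^{J-1}\sum_i\mu_{ij}*(Q^j\cdot A_i). \tag{6}$$

**Lemma 4.** *If all vectors in the $A_i$ have norm at most $\Delta$, where $\Delta\ge1$, the sumset problem can be solved in time $(t\Delta)^{O(d)}U^{O(1)}$.*

*Proof.* Use (6) with $Q=2$ and $J=\lfloor\log_2U\rfloor+1$. Each set $C_j=\sum_i\mu_{ij}*A_i$ lies in $[-M,M]^d$, where $M=2t^2\Delta$. Compute it by adding one summand at a time.

We must decide whether $g\in\sum_j2^j\cdot C_j$. Put
$$R_0=\{g\},\qquad R_{j+1}=\{(w-\alpha)/2: w\in R_j,\ \alpha\in C_j\}\cap\mathbb Z^d .$$
The answer is yes exactly when $0\in R_J$. By induction, every point of $R_j$ is within distance $M$ of $g/2^j$. So every set computed has at most $(2M+1)^d$ elements. ∎

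**Lemma 5.** *Let $Q$ be an integer with $0\le Q\le U$. Suppose that each vector in the $A_i$ is given as $\alpha+Q\beta$, with integer vectors $\alpha,\beta$ of norm at most $t$. Then the sumset problem can be solved in time $t^{O(d^2)}U^{O(1)}$.*

*Proof.* If $Q^d\le U$, apply Lemma 4 with $\Delta=t(Q+1)$, noting that $(Q+1)^d\le2^dU$.

Otherwise $Q\ge2$, and (6) holds with $J=d$. On its right side, replace each vector $Q^j(\alpha+Q\beta)$ by the polynomial $T^j(\alpha+T\beta)$ in an indeterminate $T$. This gives a sumset $W$ of polynomials $w_0+w_1T+\dots+w_dT^d$ with coefficients in $\mathbb Z^d$. At most $2t^2Q$ summands contribute to each coefficient, so $\|w_j\|\le2t^3Q$. We must decide whether some $w\in W$ has $w(Q)=g$.

List all polynomials that satisfy these bounds and $w(Q)=g$. Once $w_0,\dots,w_{j-1}$ are chosen, the equation determines $w_j$ modulo $Q$, which leaves at most $(4t^3+1)^d$ choices for it. So there are $t^{O(d^2)}$ candidates.

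Test each candidate for membership in $W$ by Lemma 4, viewing polynomials as vectors in $\mathbb Z^{d(d+1)}$. There are at most $dt$ sets, their vectors have norm at most $t$, and the multiplicities and the target are bounded by $2t^3U$. Each test therefore takes time $t^{O(d^2)}U^{O(1)}$. ∎

### 4.2. Proof of Theorem 2

As before, assume $k\le m$ and $B\le2m$. Let $d=|E(H)|\le s^2$, and write $\mathbf 1_e$, $\mathbf 1_F$ and $\mathbf 1_{\rm short}$ for indicator vectors in $\mathbb Z^{E(H)}$. By Lemmas 1 and 2, we seek $k$ standard vectors, and sets $F_v$ with $V(F_v)=N(v)$, such that the sum of the $k$ vectors is coordinatewise at least $\mathbf 1_{\rm short}+\sum_v\mathbf 1_{F_v}$.

Call a robot *mixed* if it makes detours on at least two different edges. Take a solution that minimizes the number of pairs (robot, edge on which it makes a detour). Suppose that two robots each make detours on both $e$ and $f$, where $e\ne f$. Let the first repeatedly give the second a detour on $e$ in exchange for one on $f$, until one of these two supplies runs out. This preserves each robot's length and each edge's total, and contradicts minimality. So each pair of edges accounts for at most one mixed robot, and at most $d^2$ robots are mixed.

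Extra traversals do no harm, so we may assume that every other robot has its profile in the following set of standard vectors:
$$P=\{c: c\text{ a core}\}\cup\{c+2q_c\mathbf 1_e: c\text{ a core},\ e\in L(c)\}.$$

Try all $2^{O(d^3)}$ lists $c^1,\dots,c^h$ of cores for the mixed robots, where $0\le h\le\min(k,d^2)$. The instance is a yes-instance exactly when, for some list,
$$\begin{aligned}
\mathbf 1_{\rm short}-\sum_{i=1}^h c^i\ \in\ &(k-h)*P+\sum_{i=1}^h q_{c^i}*\big(\{0\}\cup\{2\mathbf 1_e:e\in L(c^i)\}\big)\\
&+\sum_{X:\,n_X>0}n_X*\{-\mathbf 1_F:V(F)=X\}\\
&+(kB)*\big(\{0\}\cup\{-\mathbf 1_e:e\in E(H)\}\big).
\end{aligned}$$
The four terms choose, in order, the profiles of the unmixed robots, the detours of the mixed robots, the sets $F_v$, and the surplus traversals. There are at most $kB$ surplus traversals.

Put $Q=\lfloor B/4\rfloor$. Every core has $\ell(c)\le4d$, so $Q-d\le q_c\le Q$. Hence every vector in these sets has the form $\alpha+Q\beta$ with $\|\alpha\|,\|\beta\|\le2d$. Lemma 5 applies with $t=2^{O(s^2)}$ and $U=2m^2$. The total time is
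$$2^{O(d^3)}\,t^{O(d^2)}\,m^{O(1)}=2^{O(s^6)}n^{O(1)}.$$
Tracing back through the dynamic program recovers the summands, and hence the tours. ∎
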